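# Electronic plasma diffusion with the full radiation reaction force in space- and time-dependent electric fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an electron subject to Ornstein–Uhlenbeck memory friction, thermal noise, an electric field and the untruncated Abraham–Lorentz force. No effective memory time is postulated. If the electric force is bounded and its gradient does not exceed $4m/(27\tau_e^2)$, there is exactly one solution without runaway, and this constant is optimal. The solution anticipates the noise, yet it becomes exactly Markovian when a label with four values is added to the state. In every such field that is periodic in space and time, the diffusion is normal and a central limit theorem holds. For uniform fields we give the solution explicitly and show that the diffusion coefficient is always Einstein's. For a weak wave we compute the diffusion coefficient and show that it depends on the radiation reaction.

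PACS numbers: 05.40.-a; 52.20.Fs

## I. Introduction

Radiation reaction adds to Newton's equation a force $m\tau_e\dddot x$, with $\tau_e=6.26\times10^{-24}$ s for an electron. Most solutions of the resulting Abraham–Lorentz equation run away. Dirac proposed to keep only those that do not [1]. Without noise, these physical solutions were studied by Hale and Stokes [2] and by Spohn [3], and Carati *et al.* showed that they are not unique near a sharp potential barrier [4]. Another approach removes the runaways by giving the charge a structure or the field a memory [5, 6].

For an electron gas, Ares de Parga *et al.* [7] used a generalized Langevin equation (GLE) with memory time $\tau$. They obtained a third-order stochastic Abraham–Lorentz-like equation (SALE) with effective memory time $\tau-\tau_e$. García-Camacho *et al.* [8] added a uniform decaying field and assumed that it changes this time to $\hat\tau_k=\tau-k\tau_e>0$, with $k$ adjustable. They solved the SALE and described the diffusion as quasi-Markovian. Their later work [9] also uses an adjustable shift of $\tau$. In these papers the equation is linear, and radiation enters only through the shifted memory time.

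Here we keep the radiation force itself, impose Dirac's condition, and let the field depend on position as well as time. The difficulty is that the physical solution depends on the future noise, so the usual theory of Langevin equations does not apply to it. Our main observation is that, in suitable coordinates, the equation of motion is *cooperative*: it preserves the componentwise order of states. This yields uniqueness, an exact Markov representation, and normal diffusion without any expansion in the field or in $\tau_e$.

We borrow several tools. Cooperative systems are treated in [10]. Differentiating an order-preserving evolution to obtain a new Markov process is an idea related to Siegmund duality [11] and to the tangent-vector dynamics of Tănase-Nicola and Kurchan [12]. Our renewal argument follows Ney and Nummelin [13]. The closest probabilistic work concerns stochastic equations with boundary conditions, whose solutions are in general not Markovian [14]. We know of no earlier Markov representation or diffusion theorem for the nonlinear stochastic Abraham–Lorentz equation.

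Section II sets up the equation and proves uniqueness. Section III solves it for uniform fields, and Sec. IV treats nonuniform fields. Section V compares the results with [7–9], and Sec. VI concludes.

## II. Theoretical approach

Let $F(x,t)=-eE(x,t)$. The GLE with radiation reaction is

$$m(\dot v-\tau_e\ddot v)=-\frac{\gamma_0}{\tau}\int_0^t e^{-(t-t')/\tau}v(t')\,dt'+f(t)+F(x,t).\tag{1}$$

The noise obeys $\tau\dot f=-f+\sqrt\lambda\,\xi$, where $\lambda=\gamma_0k_BT$ and $\xi$ is Gaussian white noise with $\langle\xi(t)\xi(t')\rangle=2\delta(t-t')$. The radiation is taken to escape from the plasma, so it adds no noise. We write

$$\tau_r=m/\gamma_0,\qquad J=\tau/\tau_r,\qquad D=k_BT/\gamma_0 .$$

If $\eta$ is the sum of the friction and $f$, Eq. (1) becomes

$$\dot x=v,\qquad \dot v=a,\qquad m\tau_e\dot a=ma-\eta-F,\qquad \tau\dot\eta=-\eta-\gamma_0v+\sqrt\lambda\,\xi .\tag{2}$$

The *data* are $x(0)$, $v(0)$ and $\eta(0)$, while $a(0)$ is free. A solution is *physical* if it grows more slowly than every exponential.

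We assume throughout that $F$ and $\partial_xF$ are bounded and continuous. The parameters $m,\gamma_0,\tau,\tau_e,T$ are arbitrary positive numbers. Since the noise is additive, Eq. (2) is solved path by path, on the event of probability one that $\int_0^t\xi=O(t)$ as $t\to\infty$. The letters $c,C$ denote positive constants whose values may change.

### A. The runaway mode

Eliminating $\eta$ gives

$$-m\tau\tau_e\,x^{(4)}+m(\tau-\tau_e)\dddot x+m\ddot x+\gamma_0\dot x=\sqrt\lambda\,\xi+\Big(1+\tau\frac{d}{dt}\Big)F.\tag{3}$$

The SALE of [7] results if the first term is discarded. We keep it.

The characteristic polynomial for the velocity is $P(s)=\gamma_0+ms(1+\tau s)(1-\tau_es)$. It has a root $1/\tau_a>1/\tau_e$, because $P(1/\tau_e)>0$ and $P(+\infty)=-\infty$. Comparing coefficients,

$$P(s)=\gamma_0(1-\tau_as)Q(s),\qquad Q(s)=1+\tau_r^*s+\tau_r^*\tau^*s^2,\tag{4}$$

$$(\tau_e-\tau_a)(\tau+\tau_a)=\frac{\tau_a^3}{\tau_r},\qquad \tau_r^*=\tau_r+\tau_a,\qquad \tau^*=\frac{\tau\tau_e\tau_r}{\tau_a\tau_r^*}.\tag{5}$$

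Both roots of $Q$ have negative real part, so there is exactly one runaway mode. Its coordinate is

$$w=a+\alpha v-\beta\eta,\qquad \alpha=\frac1{\tau_a}-\frac1{\tau_e}>0,\qquad \beta=\frac{\tau\tau_a}{m\tau_e(\tau+\tau_a)}.$$

Equations (2) and (5) give

$$\dot w=\frac w{\tau_a}-\frac F{m\tau_e}-\frac\beta\tau\sqrt\lambda\,\xi,\qquad \dot v=-\alpha v+\beta\eta+w.\tag{6}$$

Thus $(v,\eta)$ is a stable linear system driven by $w$ and $\xi$.

Define the advanced average

$$\mathcal Ay(t)=\frac1{\tau_a}\int_t^\infty e^{-(u-t)/\tau_a}y(u)\,du .$$

Integrating Eq. (6) from a time $s$ gives the runaway amplitude

$$L_s=\lim_{t\to\infty}e^{-(t-s)/\tau_a}w(t)=w(s)-\tau_a\,\mathcal A\Big[\frac F{m\tau_e}+\frac\beta\tau\sqrt\lambda\,\xi\Big](s),\tag{7}$$

where $F$ is evaluated along the trajectory. If $L_0\ne0$, then $w$ grows exponentially. If $L_0=0$, then $L_s=0$ for all $s$, so $w=O(t)$ and all variables grow at most polynomially. Hence a solution is physical exactly when $L_0=0$.

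### B. Cooperative form and uniqueness

Put $\kappa=2/(3\tau_e)$ and $K_*=4m/(27\tau_e^2)$, and use the coordinates

$$q=(q_0,q_1,q_2,q_3)=(x,\;v-\kappa x,\;a-2\kappa v+\kappa^2x,\;-\eta).$$

Equation (2) becomes

$$\begin{aligned}
\dot q_0&=\kappa q_0+q_1, &\qquad \dot q_2&=-\frac\kappa2q_2+\frac{q_3+K_*q_0-F(q_0,t)}{m\tau_e},\\
\dot q_1&=\kappa q_1+q_2, & \tau\dot q_3&=-q_3+\gamma_0(\kappa q_0+q_1)-\sqrt\lambda\,\xi .
\end{aligned}\tag{8}$$

Suppose that

$$\partial_xF\le K_*.\tag{H}$$

For electrons this allows field gradients up to about $2\times10^{34}\ \mathrm{V\,m^{-2}}$.

The difference of two solutions with the same noise obeys $\dot d=M(t)d$, where $M$ is the Jacobian matrix of Eq. (8) with a difference quotient in place of $\partial_xF$. Under (H), all off-diagonal entries of $M$ are nonnegative. Let $M_-$ and $M_+$ be the constant matrices obtained by setting $\partial_xF$ equal to $K_*$ and to $-\sup|\partial_xF|$. Then $M_-\le M(t)\le M_+$ entrywise.

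Add a multiple of the identity to make all three matrices nonnegative, and compare their time-ordered exponential series. The propagator $U_{s,t}$ of $M$ then satisfies, entrywise,

$$0<e^{(t-s)M_-}\le U_{s,t}\le e^{(t-s)M_+}\qquad(t>s).\tag{9}$$

The first inequality is strict because $M_-$ contains the cycle of couplings $q_3\to q_2\to q_1\to q_0\to q_3$. The same bounds hold for the Jacobian of the flow, which we also denote by $U_{s,t}$.

**Theorem 1.**

*(a) Under (H), almost surely, every choice of data has exactly one physical solution.*

*(b) For every $K>K_*$ there is a smooth, static, periodic force with $|F'|\le K$ for which uniqueness fails. With zero data, the probability of having at least any prescribed number of physical solutions tends to one as $\gamma_0\to0$.*

*Proof of (a).* By Eq. (7), $L_0$ is continuous in $a(0)$ and differs from it by a bounded function. So it has a zero.

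Raising $a(0)$ changes only $q_2(0)$. By Eq. (9), the difference $d$ of the two solutions then has positive components for $t>0$. Hence $\dot d_0\ge\kappa d_0>0$, and the solutions separate exponentially. They cannot both be physical. ∎

*Proof of (b).* We use the spiralling mechanism of [4]. It suffices to take $K$ close to $K_*$. Choose $F$ smooth and periodic, with $F=Kx$ for $|x|\le1$, $|F|\le2K$ and $|F'|\le K$.

First set $\gamma_0=0$, so that $\eta=0$ and $w=a$. While $|x|\le1$, the motion is $a(0)X(t)$, where

$$m(\ddot X-\tau_e\dddot X)=KX,\qquad X(0)=\dot X(0)=0,\qquad \ddot X(0)=1 .$$

For $K>K_*$ there are one negative characteristic root and a complex pair $z,\bar z$ with positive real part. All three occur in $X$. As $K\downarrow K_*$ we have $|z|^2\to\kappa^2=3K_*/m$, so we may assume $|z|^2>2K/m$.

At the late extrema $t_j$ of $X$, the signs alternate, $|X(t_j)|$ is the running maximum of $|X|$, and $\ddot X=-|z|^2X+o(1)$. Take $a(0)=1/|X(t_j)|$. The trajectory stays in $|x|\le1$ up to $t_j$, and there $|a|>2K/m\ge\sup|F|/m$. By Eq. (7), $L_0$ has the sign of $a(t_j)$. So $L_0$ alternates in sign along this sequence of initial accelerations.

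For each fixed $a(0)$, $L_0$ converges almost surely to its value at $\gamma_0=0$ as $\gamma_0\to0$, by dominated convergence in Eq. (7). Any finite number of sign changes therefore persists, and each gives a physical solution. ∎

## III. Explicit solutions

The only subexponential solution of $y-\tau_a\dot y=h$ is $y=\mathcal Ah$. Hence Eqs. (3) and (4) give, for the physical solution,

$$\gamma_0\tau_r^*(\tau^*\dddot x+\ddot x)+\gamma_0\dot x=\sqrt\lambda\,\mathcal A\xi+\Big(1+\tau\frac d{dt}\Big)\mathcal AF.\tag{10}$$

This is an exact SALE, with memory time $\tau^*>0$ and averaged forcing. For zero data $a(0)=w(0)$, and Eq. (7) fixes

$$\gamma_0\tau_r^*\tau^*a(0)=\tau\,\mathcal AF(0)+\frac{\tau\tau_a}{\tau+\tau_a}\sqrt\lambda\,\mathcal A\xi(0).$$

Let $H(t)$ vanish for $t<0$ and have Laplace transform $1/[\gamma_0sQ(s)]$. Put $\mathcal K=\mathcal AH$ and $R=\mathcal K+\tau\dot{\mathcal K}$. Solving Eq. (10) and interchanging the integrals,

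$$x(t)=\sqrt\lambda\int_0^\infty\mathcal K(t,u)\,\xi(u)\,du+\int_0^\infty R(t,u)\,F(x(u),u)\,du,\tag{11}$$

$$\begin{aligned}
\mathcal K(t,u)&=\mathcal K(t-u)-e^{-u/\tau_a}\Big[\mathcal K(t)-\frac{\tau}{\tau+\tau_a}H(t)\Big],\\
R(t,u)&=R(t-u)-e^{-u/\tau_a}R(t).
\end{aligned}\tag{12}$$

Both kernels are bounded by $C\min(1,e^{-(u-t)/\tau_a})$. Also, $H(t)$, $\mathcal K(t)$ and $R(t)$ tend exponentially to $1/\gamma_0$ as $t\to\infty$.

For a uniform field, Eq. (11) is the solution itself. The field enters only the mean. For the force $-F_0e^{-\omega t}$ of [8],

$$\langle x(t)\rangle=-\frac{F_0}{1+\omega\tau_a}\int_0^t(H+\tau\dot H)(t-u)\,e^{-\omega u}\,du .$$

For every uniform field, the variances of position, velocity and acceleration are

$$\langle X^2\rangle,\ \langle V^2\rangle,\ \langle A^2\rangle=2\lambda\int_0^\infty\big[\partial_t^{\,j}\mathcal K(t,u)\big]^2du,\qquad j=0,1,2.\tag{13}$$

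The form of $H$ depends on $J^*=\tau^*/\tau_r^*$. Write $\mu=\sqrt{|1-4J^*|}/(2\tau^*)$.

### A. Real roots, $J^*<1/4$

$$\gamma_0H(t)=1-e^{-t/2\tau^*}\Big(\cosh\mu t+\frac{\sinh\mu t}{2\mu\tau^*}\Big).$$

### B. Complex roots, $J^*>1/4$

$$\gamma_0H(t)=1-e^{-t/2\tau^*}\Big(\cos\mu t+\frac{\sin\mu t}{2\mu\tau^*}\Big).$$

### C. The critical case, $J^*=1/4$

$$\gamma_0H(t)=1-e^{-t/2\tau^*}\Big(1+\frac t{2\tau^*}\Big).$$

In each case $\mathcal K$ is elementary. For $t\ge0$, $\mathcal A$ multiplies $e^{st}$ by $(1-\tau_as)^{-1}$, and $\mathcal A(te^{st})$ follows by differentiating in $s$. For $t<0$, $\mathcal K(t)=e^{t/\tau_a}\mathcal K(0)$.

### D. The long time limit

The stationary velocity spectrum is $2\lambda/|P(i\omega)|^2$. It is unchanged if $P/\gamma_0$ is replaced by the stable polynomial

$$(1+\tau_as)Q(s)=1+c_1s+c_2s^2+c_3s^3,$$

$$c_1=\tau_r^*+\tau_a,\qquad c_2=\tau_r^*(\tau^*+\tau_a),\qquad c_3=\tau_r^*\tau^*\tau_a .$$

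The velocity correlation $\Gamma$ is even and of class $C^4$, with $\int_0^\infty\Gamma=D$. For $t\ge0$ it obeys $\Gamma+c_1\dot\Gamma+c_2\ddot\Gamma+c_3\dddot\Gamma=0$. Evaluate this equation at zero, integrate it, and integrate it against $t$. This gives, respectively,

$$\langle V^2\rangle_{st}=c_2\langle A^2\rangle_{st},\qquad D=c_1\langle V^2\rangle_{st}-c_3\langle A^2\rangle_{st},\qquad \int_0^\infty t\,\Gamma\,dt=c_1D-c_2\langle V^2\rangle_{st}.$$

Since $c_1c_2-c_3=\tau_r^*(c_2+\tau_a^2)$,

$$\langle V^2\rangle_{st}=\frac{k_BT}m\,\frac{\tau_r}{\tau_r^*}\,\frac{c_2}{c_2+\tau_a^2}<\frac{k_BT}m,\qquad \langle A^2\rangle_{st}=\frac{\langle V^2\rangle_{st}}{c_2}.\tag{14}$$

The stationary mean square displacement $\Delta(t)=2\int_0^t(t-u)\Gamma(u)\,du$ satisfies

$$\Delta(t)=2D(|t|+t_0)+O(e^{-c|t|}),\qquad t_0=\frac{c_2^2}{\tau_r^*(c_2+\tau_a^2)}-c_1.\tag{15}$$

To obtain the offset for zero data, put $h=\gamma_0\mathcal K$. We also have $\Delta(t)=2D\int[h(t+u)-h(u)]^2du$, and letting $t\to\infty$ gives $t_0=-2\int h(1-h)$.

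The expansion $\gamma_0/P(s)=1-\tau_rs+\dots$ gives $\int_{-\infty}^th=t-\tau_r+o(1)$. Therefore $\int_{-\infty}^th^2=t-\tau_r+t_0/2+o(1)$. At large $t$, Eq. (12) reads $\gamma_0\mathcal K(t,u)\simeq h(t-u)-\chi e^{-u/\tau_a}$, with $\chi=\tau_a/(\tau+\tau_a)$. Equation (13) then yields, in all three cases,

$$\langle X^2\rangle=2D\Big[t+\frac{t_0}2-\tau_r-\tau_a\chi\Big(2-\frac\chi2\Big)\Big]+O(e^{-ct}).\tag{16}$$

## IV. Diffusion in nonuniform fields

We now assume (H). Constants depend on $F$ only through $\sup|F|$, $\sup|\partial_xF|$ and, where relevant, its periods.

We use the following special case of a theorem of Delarue and Menozzi [15, Theorem 1.1]. Consider a chain

$$dX_1=b_1(t,X)\,dt+\sigma\,dW,\qquad dX_i=b_i(t,X_{i-1},\dots,X_n)\,dt\quad(i\ge2).$$

Suppose that the $b_i$ are uniformly Lipschitz in space, and that $\sigma$ and the derivatives $\partial b_i/\partial X_{i-1}$ are nonzero constants. Then at each $t>0$ the solution has a density $\rho$ satisfying

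$$\rho(y)\ge C^{-1}e^{-C|y-\vartheta|^2}.\tag{17}$$

Here $\vartheta$ is the noiseless solution at time $t$, and $C$ depends only on $t$, $n$ and the constants just mentioned. Equation (2) has this form in the order $(\eta,a,v,x)$.

### A. The exact Markov property

Let $\varphi_{s,t}$ be the flow of Eq. (8), runaways included. Define

$$G(q,s)=\mathrm{Prob}\{L_s>0\text{ for the solution started from }q\text{ at time }s\}.$$

This is the probability of running away in the positive direction.

**Theorem 2.** *The function $G$ is differentiable in $q$. Its derivatives $g_i=\partial G/\partial q_i$ are bounded, and they are bounded away from zero on bounded sets, uniformly in $s$.*

*The physical solution has the law of the first component of a Markov process $(q,I)$ on $\mathbb R^4\times\{0,1,2,3\}$, with transition probabilities*

$$\mathcal P_{s,t}(q,i;dq',j)=\frac{g_j(q',t)}{g_i(q,s)}\Big\langle (U_{s,t})_{ji}\,\mathbf 1\{\varphi_{s,t}(q)\in dq'\}\Big\rangle .\tag{18}$$

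*Initially $I=2$, and $a(0)$ has density $g_2(q(0),0)$.*

*Proof.* The amplitude $L_s$ is a positive multiple of $L_t$. Given the state at time $t$, the latter involves only later noise. Thus

$$\mathrm{Prob}\{L_s>0\mid\text{noise up to }t\}=G(\varphi_{s,t}(q),t).\tag{19}$$

Next,

$$w=(\kappa^2+\alpha\kappa)q_0+(2\kappa+\alpha)q_1+q_2+\beta q_3$$

has positive coefficients. By Eq. (9), $G$ is therefore nondecreasing in each $q_i$.

*Regularity.* Add a constant $b>0$ to $\dot q_3$ during $[s,s+1]$. By Eq. (9) and variation of constants, every component of $q(s+1)$ rises by at least $cb$. Replacing the starting point $q$ by $q'$ changes each component by at most $C|q-q'|$.

So for $b=C|q-q'|/c$, the driven solution from $q$ lies above the undriven solution from $q'$ at time $s+1$. The drive is a deterministic shift of the white noise, and by the Cameron–Martin formula it changes probabilities by at most $Cb$. Monotonicity and Eq. (19) give $G(q',s)\le G(q,s)+C|q-q'|$. Hence $G$ is Lipschitz in $q$.

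A Lipschitz function is differentiable almost everywhere, and $\varphi_{s,t}(q)$ has a density. We may therefore average Eq. (19) and differentiate at every $q$, by dominated convergence:

$$g_i(q,s)=\sum_j\big\langle (U_{s,t})_{ji}\,g_j(\varphi_{s,t}(q),t)\big\rangle .\tag{20}$$

*Positivity.* By Eq. (7), $G$ tends to $0$ and $1$ as $a\to-\infty$ and $a\to+\infty$, uniformly for bounded $v,\eta$. Since $g_2=\partial G/\partial a$, its integral over a fixed large box is at least $c$. Equations (9), (17) and (20), with $t=s+1$, now bound each $g_i$ below on bounded sets.

*The law.* Equation (20) says that the kernel (18) has total mass one. The chain rule for $U$ and the independence of noise increments give the Chapman–Kolmogorov equation.

Let $q^r(t)$ be the solution with the given data and $a(0)=r$. Let $r_*$ be the physical value of $r$. The proof of Theorem 1(a) shows that $r_*<r$ exactly when $L_0>0$. By Eq. (19), the conditional distribution function of $r_*$, given the noise up to $t$, is $r\mapsto G(q^r(t),t)$.

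Hence, for a bounded function $\Phi$ of the states at times $0<t_1<\dots<t_n=t$,

$$\langle\Phi(q^{r_*})\rangle=\int dr\,\Big\langle\Phi(q^r)\sum_jg_j(q^r(t),t)\,(U_{0,t})_{j2}\Big\rangle .$$

Expand $U_{0,t}=U_{t_{n-1},t_n}\cdots U_{0,t_1}$ as a sum over intermediate indices. Multiply and divide by the corresponding $g_i$ at time zero and at each intermediate time. The result is the initial density times a product of the kernels (18). ∎

### B. Periodic fields

**Theorem 3.** *Let $F$ satisfy (H) and have period $\ell$ in $x$ and period $t_F$ in $t$. For all sufficiently small complex $\theta$, as $t\to\infty$,*

$$\langle e^{\theta x(t)}\rangle=e^{t\Lambda(\theta)+\Pi(\theta,t)}\big[1+O(e^{-ct})\big].\tag{21}$$

*The functions $\Lambda$ and $\Pi$ are bounded and analytic in $\theta$. The function $\Lambda$ does not depend on the data, and $\Pi$ has period $t_F$ in $t$. Moreover, $D_F=\Lambda''(0)/2$ is strictly positive.*

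*Consequently,*

$$\mathrm{Var}\,x(t)=2D_Ft+\partial_\theta^2\Pi(0,t)+O(e^{-ct}),\tag{22}$$

*and $[x(t)-\Lambda'(0)t]/\sqrt{2D_Ft}$ converges in law to a standard Gaussian.*

Static fields, tilted periodic potentials and travelling waves are all included.

*Proof.* Sample the Markov process at the times $nt_F$. This gives a homogeneous chain that is invariant under $x\to x+\ell$. Write $Y_n=(v,a,\eta)(nt_F)$. Constants denoted by $C$ may now depend on the data.

*Step 1: returns to a bounded set.* Use a superscript $0$ for the physical solution with the same data and noise and with $F=0$. By Eqs. (6) and (7), $|Y_n-Y_n^0|$ is bounded independently of the data and the noise. Also $|x(t)-x^0(t)|\le C(1+t)$.

The sequence $Y^0_n$ is Gaussian, with exponentially decaying means and covariances. The covariance matrix of $(Y_j^0)_{j\le n}$ thus has norm bounded uniformly in $n$. So for a small $c$ independent of the data,

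$$\Big\langle\exp\Big(c\sum_{j\le n}|Y^0_j|^2\Big)\Big\rangle\le Ce^n .$$

By Chebyshev's inequality there is $r_0\ge2$, independent of the data, such that

$$\mathrm{Prob}\{|Y_j|>r_0\text{ for at least }n/2\text{ indices }j\le n\}\le Ce^{-n}.\tag{23}$$

Enlarge $r_0$ so that $|Y_0|\le r_0$ has probability at least $1/2$ for zero data. Since $x^0(t)$ is Gaussian with bounded mean and variance $O(t)$, we also have

$$\langle e^{\theta|x(t)|}\rangle\le Ce^{C\theta t}\qquad(0\le\theta\le1).\tag{24}$$

*Step 2: regeneration.* Let $\nu$ be the uniform law on the box $0\le x<2\ell$, $|v|,|a|,|\eta|\le1$, with label $I=2$. Equations (9) and (17), together with the bounds on $g$, give $\delta\in(0,1)$ such that

$$\mathcal P_{0,t_F}(q,i;\cdot)\ge\delta\nu\qquad\text{whenever }0\le x<\ell,\ |Y|\le r_0 .$$

We can therefore generate the chain as follows. Whenever $|Y|\le r_0$, toss an independent coin with success probability $\delta$. On success, draw the next state from $\nu$ translated by $S=\ell\lfloor x/\ell\rfloor$. On failure, draw it from the normalized remainder of the kernel.

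Let $N$ be the first step reached by a success, and let $S$ now denote the translation used there. By Eq. (23),

$$\mathrm{Prob}(N>n)\le Ce^{-n}+(1-\delta)^{n/2}.\tag{25}$$

For zero data, the law at step one dominates $\delta\nu/2$. Hence Eqs. (23)–(25) also hold, with larger constants, for the chain started from $\nu$. For that chain $N=1$ has probability $\delta$, and given $N=1$ the values $S=0$ and $S=\ell$ are equally likely.

*Step 3: the renewal equation.* For $0\le t'<t_F$, define

$$\mathsf A=\sum_{n\ge0}z^n\big\langle e^{\theta x(nt_F+t')}\,\mathbf 1\{N>n\}\big\rangle,\qquad \mathsf B=\langle z^Ne^{\theta S}\rangle .$$

Let $\mathsf A_\nu,\mathsf B_\nu$ be the same quantities for the chain started from $\nu$. By Eqs. (24), (25) and the Cauchy–Schwarz inequality, all four are bounded and analytic for $|z|\le1+c$ and $|\theta|\le c$. Summing over the number of successes gives

$$\sum_{n\ge0}z^n\langle e^{\theta x(nt_F+t')}\rangle=\mathsf A+\frac{\mathsf B\,\mathsf A_\nu}{1-\mathsf B_\nu}.$$

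At $\theta=0$ and $|z|\le1$ we have $\mathrm{Re}(1-\mathsf B_\nu)\ge\delta(1-\mathrm{Re}\,z)$. So the only zero of the denominator in this disc is $z=1$. It is simple, since $\partial_z\mathsf B_\nu=\langle N\rangle_\nu\ge1$ there.

By Rouché's theorem there is $\varrho>1$ such that, for small $\theta$, the denominator has exactly one zero $z(\theta)$ in $|z|\le\varrho$. This zero is analytic in $\theta$, and the denominator is bounded away from zero on $|z|=\varrho$. These estimates involve only $\delta$ and the bounds above. Cauchy's formula gives

$$\langle e^{\theta x(nt_F+t')}\rangle=Z(\theta,t')\,z(\theta)^{-n}+O(\varrho^{-n}),$$

with $Z$ bounded and analytic and $Z(0,t')=1$. After shrinking the range of $\theta$, this is Eq. (21), with $\Lambda=-t_F^{-1}\ln z(\theta)$ and $\Pi=\ln Z-t'\Lambda$.

The function $\Lambda$ is determined by $\langle e^{\theta S-\Lambda t_FN}\rangle_\nu=1$, so it does not depend on the data. Differentiating twice,

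$$2D_F=\frac{\big\langle[S-\Lambda'(0)t_FN]^2\big\rangle_\nu}{t_F\langle N\rangle_\nu}.$$

This is positive, because $S$ takes two values on the event $N=1$. Equation (22) follows by differentiating the logarithm of Eq. (21) with Cauchy's formula. Taking $\theta=iu/\sqrt t$ gives the Gaussian limit. ∎

### C. A weak wave

**Theorem 4.** *For $F=\varepsilon\sin(px-\Omega t)$ with $p>0$, as $\varepsilon\to0$,*

$$D_F=D+\frac{\varepsilon^2}{4\gamma_0^2}\int_{-\infty}^\infty\big[1-4k_BTp^2\,rR(r)\big]\cos(\Omega r)\,e^{-p^2\Delta(r)/2}\,dr+o(\varepsilon^2),\tag{26}$$

*where $R$ and $\Delta$ are the functions of Sec. III.*

*Proof.* Take zero data and put $\psi_u=px^0(u)-\Omega u$. Iterate Eq. (11), using Taylor's theorem and the bound on $R(t,u)$. Uniformly in the noise,

$$x=x^0+\varepsilon x_1+\varepsilon^2x_2+O\big(|\varepsilon|^3(1+t)^3\big),$$

$$x_1=\int_0^\infty R(t,u)\sin\psi_u\,du,\qquad x_2=p\int_0^\infty\!\!\int_0^\infty R(t,u)R(u,s)\cos\psi_u\sin\psi_s\,ds\,du .$$

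Hence, for $t\ge1$, $\mathrm{Var}\,x=V_0+\varepsilon V_1+\varepsilon^2V_2+O(|\varepsilon|^3t^6)$, where

$$V_0=\mathrm{Var}\,x^0,\qquad V_1=2\,\mathrm{Cov}(x^0,x_1),\qquad V_2=\mathrm{Var}\,x_1+2\,\mathrm{Cov}(x^0,x_2).$$

We first justify exchanging the limits in $\varepsilon$ and $t$. Let $d_j(n)$ be the increment of $V_j$ over the $n$th period. Equation (22) holds uniformly for small $\varepsilon$, so

$$2t_FD_F=\sum_{j=0}^2\varepsilon^jd_j(n)+O(|\varepsilon|^3n^6)+O(e^{-cn}).$$

Subtract the relations for $n$ and $n+1$, and insert $\varepsilon=0,\pm e^{-cn/3}$. This gives $d_j(n+1)-d_j(n)=O(n^6e^{-cn/3})$. So each $d_j(n)$ converges exponentially, necessarily to $t_F\lim V_j(t)/t$. Choosing $n$ to be a large multiple of $\ln(1/|\varepsilon|)$ yields

$$2D_F=\sum_{j=0}^2\varepsilon^j\lim_{t\to\infty}\frac{V_j(t)}t+o(\varepsilon^2).$$

The remaining averages are Gaussian. Write the products of sines and cosines as sums. Terms containing $\psi_u$ alone or $\psi_u+\psi_s$ decay exponentially in their time arguments and contribute $O(1)$. In particular $V_1/t\to0$.

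Terms containing $\psi_u-\psi_s$ are bounded by $Ce^{-c|u-s|}$. Fix $r=u-s$ and $u/t\in(0,1)$, and let $t\to\infty$. By Eq. (12),

$$R(t,u)\to1/\gamma_0,\qquad R(u,s)\to R(r),$$

$$\mathrm{Var}[x^0(u)-x^0(s)]\to\Delta(r),\qquad \mathrm{Cov}[x^0(t),\,x^0(u)-x^0(s)]\to2Dr .$$

Gaussian integration by parts and dominated convergence now give

$$\frac{\mathrm{Var}\,x_1}t\to\frac1{2\gamma_0^2}\int\cos(\Omega r)\,e^{-p^2\Delta/2}\,dr,$$

$$\frac{\mathrm{Cov}(x^0,x_2)}t\to-\frac{p^2D}{\gamma_0}\int rR(r)\cos(\Omega r)\,e^{-p^2\Delta/2}\,dr .$$

Together with $V_0/t\to2D$, these prove Eq. (26). ∎

For $\Omega=0$ and small $p$, Eq. (15) and $R(\infty)=1/\gamma_0$ evaluate the two parts of the integral in Eq. (26). They equal $2$ and $-4$ times $1/(p^2D)-t_0$, up to $O(p^2)$. Thus

$$\lim_{\varepsilon\to0}\frac{D_F-D}{\varepsilon^2}=-\frac1{2\gamma_0^2}\Big[\frac1{p^2D}-t_0+O(p^2)\Big].\tag{27}$$

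## V. Comparison with earlier results

At fixed $\tau$ and $\tau_r$, Eq. (5) gives $\tau_a=\tau_e+O(\tau_e^3)$. Up to $O(\tau_e^2)$ we then have

$$\tau^*=\tau-J\tau_e,\qquad t_0=\tau-\tau_r-(1+J)\tau_e,\qquad \langle V^2\rangle_{st}=\frac{k_BT}m\Big(1-\frac{\tau_e}{\tau_r}\Big).\tag{28}$$

- **Memory time.** References [7–9] require the shifted memory time to be positive. The exact time $\tau^*$ is positive for all parameter values, so no such condition is needed.

- **Mean square displacement.** Reference [8] finds $2D[t+(\tau-k\tau_e-3\tau_r)/2]$ at long times. Equations (16) and (28) reproduce this to first order in $\tau_e$ precisely when $k=1+\tau/\tau_r$. The adjustable constant is therefore fixed by the bath and does not depend on the applied field.

- **Velocity variance.** The SALE gives $k_BT/m$ for every admissible $k$. The exact value (14) is strictly smaller, because the electron radiates. No shift of the memory time reproduces this cooling.

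- **Role of the field.** By Eq. (13), no uniform field changes any variance. The field-induced shift assumed in [8] thus does not follow from Eq. (1). A nonuniform field does make the diffusion coefficient sensitive to radiation. To leading order in $\varepsilon$, $p$ and $\tau_e$, Eqs. (27) and (28) show that radiation lowers it by $\varepsilon^2(1+J)\tau_e/(2\gamma_0^2)$. As a check, the first term of Eq. (27) is the weak-potential limit of the Lifson–Jackson formula [16].

- **Markov property.** Theorem 2 replaces the quasi-Markovian description by an exact statement that also holds in nonlinear fields. For a uniform field, $U$ is deterministic and $G$ depends only on $w$ and time. The kernel (18) then factorizes, and $(x,v,a,\eta)$ is Markovian without the label.

## VI. Concluding remarks

The untruncated stochastic Abraham–Lorentz equation defines a unique diffusion process whenever the bounded force satisfies $\partial_xF\le4m/(27\tau_e^2)$. No larger constant works for all friction coefficients. The process has an exact Markov representation and diffuses normally in every admissible periodic field. In uniform fields it is explicitly solvable with no adjustable parameter, and radiation changes the offset of the mean square displacement but not its slope. In a spatially periodic field radiation can change the slope as well.

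The treatment is classical, nonrelativistic and one-dimensional. Individual trajectories still show Dirac's preacceleration, over a time $\tau_a<\tau_e$. The radiative corrections are of order $\tau_e$ and are very small in ordinary plasmas. The cooperative structure relies on there being a single runaway direction, so nonuniform fields in three dimensions remain open.
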